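# Grid graph connectivity in five MPC rounds, by shifting a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Wirth and Zhang proved that the connected components of a multi-dimensional grid graph can be computed in $O(1)$ rounds of massively parallel computation, with high probability. We give a one-page proof that uses no outside result, not even parallel sorting. The algorithm is deterministic, takes five rounds in every dimension, and needs less local memory. Changing its last two rounds gives a minimum spanning forest. We also derive their approximate Euclidean MST and DBSCAN theorems.

## 1. Introduction

### Setting

In the MPC model, an input of size $n$ is spread over $m=\Theta(n/s)$ machines with $O(s)$ words each, where $s=n^\alpha$ for a constant $\alpha<1$. In a round, each machine sends and receives $O(s)$ words. Local computation is free. The dimension $d\ge2$ is a constant.

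A *$(d,c)$-grid graph* $G=(V,E)$ has distinct points of $\mathbb Z^d$ as vertices, and every edge $uv$ satisfies $\|u-v\|_\infty\le c$. Here $c\ge1$ is an integer.

Following [GWZ], we take $G$ to be given *implicitly*. Each vertex is an $O(1)$-word record that includes its coordinates. A rule known to all machines decides from two records whether the vertices are adjacent, and with what weight. Local computations generate edges on demand rather than storing them.

An explicit graph with constant $c$ is a special case, since each vertex can carry its $O(1)$ incident edges. If the edges arrive as separate records, Lemma 6 below attaches a copy to each endpoint in two preliminary rounds.

### Previous results

The main theorem of Gan, Wirth and Zhang, in its general form, is the following.

> **Theorem** ([GWZ], Theorem 1 and Section 2.3). Let $\max\{\frac{d+1}{d+2},\frac45\}<\alpha<1$ and $c\le s^{1/d^3}$. A Las Vegas algorithm computes the connected components, or a minimum spanning forest, of an implicit $(d,c)$-grid graph in $O(1)$ rounds with high probability.

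They note that it can be derandomized when $\alpha>\max\{\frac{d+1}{d+2},\frac67\}$. Their proof builds on the separators of Gan and Tao [GT] and has four stages:

1. It finds a balanced cut with few boundary vertices.
2. It shows that such a cut can be found from an $\varepsilon$-approximation for boxes.
3. It shows that one $\varepsilon$-approximation supports polynomially many nested cuts.
4. It recurses to obtain a separator, and then merges local solutions along the separator.

I know of no simpler proof in the literature.

Related results do not cover this theorem. For embedded planar graphs, Holm and Tětek [HT] obtain $O(1)$ rounds for $\alpha>2/3$, and Chang and Zheng [CZ] for every $\alpha>0$. Their methods tolerate some crossings, but rest on planar cuttings and $r$-divisions and do not address $d\ge3$. The constant-round algorithms of Andoni, Nikolov, Onak and Yaroslavtsev [ANOY] and of Oh and Shin [OS] find geometric spanning trees of approximately minimum total weight, which does not determine connectivity.

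### What is new

Our only hypothesis is
$$c\,n=O\big(s^{1+1/d}\big).\tag{$*$}$$

**Theorem 1.** Under $(*)$, a deterministic five-round algorithm labels every vertex of an implicit $(d,c)$-grid graph on at most $n$ vertices with an identifier of its connected component.

**Theorem 2.** Under $(*)$, a deterministic five-round algorithm computes a minimum spanning forest of such a graph.

These contain the theorem of [GWZ] in full. If $\alpha\ge\frac{d+1}{d+2}$ and $c\le s^{1/d^3}$, then
$$cn\le s^{1+\frac1{d+1}+\frac1{d^3}}\le s^{1+\frac1d},$$
because $d^3\ge d(d+1)$. For constant $c$, condition $(*)$ holds on the larger range $\alpha\ge\frac d{d+1}$.

The simplification is that *the pieces need not be balanced*. A cube of side $s^{1/d}$ contains only $O(s)$ lattice points, and sparsely filled cubes can share a machine. So a single uniform grid suffices, and its only data-dependent parameter is one integer offset. Balanced cuts, $\varepsilon$-approximations, recursion and randomness all disappear.

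The two applications in [GWZ] also become deterministic and hold for more values of $\alpha$. We write $|pq|$ for Euclidean distance.

**Corollary 3.** Let $\alpha>\frac d{d+1}$ and $\rho>0$ be constants. Let $P\subseteq\{0,\dots,\Delta\}^d$ have $n$ points, with $\Delta=n^{O(1)}$. In $O(1)$ rounds one can deterministically compute a spanning tree $T$ of $P$ such that:

- for all $p,q\in P$, every edge on the $p$–$q$ path in $T$ has length at most $(1+\rho)|pq|$;
- the length of $T$ is at most $1+\rho$ times that of a Euclidean minimum spanning tree.

**Corollary 4.** Let $\alpha\ge\frac d{d+1}$ and $\rho>0$ be constants. A $\rho$-approximate DBSCAN clustering of $n$ points in $\mathbb R^d$ (defined in Section 4) can be computed deterministically in $O(1)$ rounds.

**Credit.** The ingredients are classical. Shifting is due to Baker [B] and Hochbaum and Maass [HM], and randomly shifted grids are used in MPC in [ANOY]. Lemma 6 is the regular sampling method of Shi and Schaeffer [SS]. Solving pieces locally and merging along their boundary is standard, and is also how [GT, HT, GWZ] finish. Discarding edges by local spanning forests is the filtering of [LMSV]. The corollaries use streamlined versions of the reductions in [GWZ]. The contribution is the observation that these elementary tools suffice.

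## 2. Proof of the main theorem

Put $L=\lceil s^{1/d}\rceil$. By $(*)$ we have $m=O(s^{1/d})$. Since $d\ge2$,
$$mL=O(s)\qquad\text{and}\qquad m^2=O(s).$$

For an offset $t\in\{0,\dots,L-1\}$, the *cell* of a vertex $v$ is
$$\big(\lfloor (v_1+t)/L\rfloor,\dots,\lfloor (v_d+t)/L\rfloor\big).$$
Vertices are distinct lattice points, so a cell contains at most $L^d=O(s)$ of them. Call $v$ a *portal* if some $v_i+t$ is congruent modulo $L$ to one of $-c,\dots,c-1$.

**Lemma 5 (shifting).** For every offset, each edge between different cells joins two portals. For some offset, there are only $O(s)$ portals.

*Proof.* Let $uv$ be an edge between different cells. After swapping $u$ and $v$ if necessary, $u_i+t<jL\le v_i+t$ for some coordinate $i$ and integer $j$. Since $v_i-u_i\le c$, both $u_i+t$ and $v_i+t$ lie in $[jL-c,\,jL+c-1]$.

Each vertex is a portal for at most $2cd$ of the $L$ offsets. So some offset has at most $2cdn/L$ portals, and this is $O(s)$ by $(*)$. ∎

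**Lemma 6 (grouping).** Suppose $m^2=O(s)$, each machine holds $O(s)$ records with keys from an ordered set, and each key occurs $O(s)$ times in total. In two rounds the records can be redistributed, $O(s)$ per machine, so that equal keys are on the same machine.

*Proof.* Let $b=\lceil s/m\rceil$. Each machine sorts its records and sends the key of every $b$-th record to all machines. Call these keys *samples*. There are $O(m)$ per machine and $N=O(m^2)$ in all, so this takes one round.

Every machine sorts the samples and selects every $g$-th one, where $g=\lfloor N/m\rfloor+1=O(m)$. This gives keys $z_1\le\dots\le z_h$ with $h<m$. Put $z_0=-\infty$ and $z_{h+1}=+\infty$. In the second round, records with key in $(z_{j-1},z_j]$ go to machine $j$.

Fewer than $g$ samples lie in the open interval $(z_{j-1},z_j)$. A machine that supplied $a$ of them has fewer than $(a+1)b$ records in that interval. So machine $j$ receives at most $(g+m)b=O(s)$ such records, plus $O(s)$ records with key $z_j$. ∎

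**Proof of Theorem 1.**

*Round 1.* For each offset, every machine counts the portals among its vertices. It sends these $L$ counts to all machines, which is possible since $mL=O(s)$. All machines choose the first offset with the smallest total.

*Rounds 2 and 3.* Group the vertices by cell, using Lemma 6. Let $V_j$ be the set of vertices now on machine $j$. By Lemma 5:

> **(P)** There are $O(s)$ portals, and every edge between different machines joins two portals.

*Round 4.* Machine $j$ computes the components of $G[V_j]$, which we call *pieces*. It labels each piece by its lexicographically smallest vertex. It sends its portals, with their labels, to machine 1.

*Round 5.* Machine 1 considers the graph $H$ on the portals in which two portals are adjacent if they are adjacent in $G$ or have the same label. For each portal, it sends back the smallest portal in the same component of $H$. A piece that contains a portal adopts this new label. The other pieces keep their labels.

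By (P), each of the last two rounds carries $O(s)$ words in total.

*Correctness.* By (P), no edge leaves a piece without portals, so such a piece is a component of $G$. Next, take a path in $G$ between two portals and delete its edges between different machines. By (P), the deleted edges belong to $H$, and each remaining subpath starts and ends at portals of one piece. So portals connected in $G$ are connected in $H$, and the converse is clear.

Hence all vertices of a component receive the same label. That label is a vertex of the component, so different components receive different labels. ∎

## 3. Minimum spanning forests

Break ties between weights by the endpoints' coordinates, so that the minimum spanning forest (MSF) is unique. We use three textbook facts:

- The lightest edge leaving a vertex set belongs to the MSF.
- Deleting the heaviest edge of a cycle does not change the MSF.
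- If some MSF edges are contracted, the others form the MSF of the resulting multigraph.

**Proof of Theorem 2.** Run Rounds 1–3 above, so that (P) holds. Machine $j$ starts with each vertex of $V_j$ as its own *fragment* and repeats the following step for as long as possible:

> Take a fragment that has no portal and has an edge leaving it. Output the lightest such edge, and merge the two fragments that it joins.

By (P), all edges of $G$ leaving such a fragment lie in $G[V_j]$. So the step is local, and the edge it outputs is in the MSF of $G$.

No step merges two fragments that both have portals. At the end, therefore, each fragment either is a finished component of $G$ without portals, or contains exactly one portal. Contract each fragment of the second kind to its portal and drop loops. This gives a multigraph $K$ on the portals, and it remains to find the MSF of $K$.

Let $K_j$ be the part of $K$ that comes from $G[V_j]$. An edge of $K_j$ outside the MSF of $K_j$ is the heaviest edge of a cycle, so it can be deleted.

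In Round 4, machine $j$ sends its portals and the MSF of $K_j$ to machine 1. Each edge carries its weight and its original endpoints. A forest has no more edges than vertices, so machine 1 receives $O(s)$ words.

The only other edges of $K$ are those between different machines. By (P), machine 1 can generate these from the portal records. It computes the MSF of $K$, and in Round 5 sends each chosen edge to the machines holding its endpoints. ∎

## 4. The two applications

In both corollaries $\alpha\ge\frac d{d+1}$, so $m^2=O(s)$. We need one more way of moving data.

**Lemma 7 (aggregation).** Suppose each machine holds $O(s)$ records, with $O(1)$ for any one key. Let $f$ map the collection of all records with a given key to $O(1)$ words. In three rounds, each machine can learn the value of $f$ for each of its keys.

*Proof.* Each key occurs $O(m)=O(s)$ times. Tag each record with its machine, apply Lemma 6, evaluate $f$, and send one reply per record. ∎

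In particular, we can compute sums and minima per key, after each machine has combined its own records. A machine can also look up a value stored under a key, by submitting a blank record.

Below, *boxes of diameter $\delta$* are the half-open cubes of the uniform grid of side $\delta/\sqrt d$. They are indexed by $\mathbb Z^d$.

### Proof of Corollary 3

We may assume $\rho\le1$. Call a forest $T$ with vertex set $P$ *$r$-good* if:

- **(a)** its edges have length at most $(1+\rho)r$;
- **(b)** any $p,q\in P$ with $|pq|\le r$ are joined in $T$ by a path whose edges have length at most $(1+\rho)|pq|$.

The edgeless forest is $\frac12$-good. Let $k=\max\{2,\lfloor s^{1+1/d}/n\rfloor\}=n^{\Omega(1)}$. We show how to turn an $r$-good forest into a $kr$-good forest in $O(1)$ rounds, keeping each point labelled by its tree. After $O(1)$ such phases we have $r\ge\sqrt d\,\Delta$. Then $T$ is a spanning tree, and (b) is the first guarantee.

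*One phase.* Use boxes of diameter $\rho r/2$. Let $\bar p$, the *representative* of $p$, be the lexicographically smallest point of $P$ in the box of $p$. Lemma 7 finds it. By (b), $p$ and $\bar p$ lie in the same tree of $T$.

Define a graph $G$ on the representatives by joining two of them when their distance is at most $(1+\rho)kr$. An edge has weight $0$ if its ends lie in the same tree of $T$. Otherwise its weight is its length.

Placing each representative at the index of its box makes $G$ an implicit $(d,O(k))$-grid graph, so $(*)$ holds. Compute its components and its MSF $F$ by Theorems 1 and 2. Let $T'$ be $T$ together with the positive-weight edges of $F$.

*$T'$ is a forest.* For each edge $pq$ of $T$,
$$|\bar p\bar q|\le(1+2\rho)r\le(1+\rho)kr,$$
so $\bar p$ and $\bar q$ are equal or joined by a zero-weight edge. Thus the components of the zero-weight subgraph of $G$ correspond exactly to the trees of $T$. Kruskal's algorithm treats zero-weight edges first, so the positive edges of $F$ create no cycle among these trees.

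It also follows that $p$ and $q$ are connected in $T'$ exactly when $\bar p$ and $\bar q$ are connected in $G$. So each point $p$ obtains its new label by looking up that of $\bar p$.

*$T'$ is $kr$-good.* Property (a) is immediate, and (b) is inherited when $|pq|\le r$. Suppose $r<|pq|\le kr$. Then
$$|\bar p\bar q|\le|pq|+\rho r\le(1+\rho)|pq|.$$
So $\bar p$ and $\bar q$ are equal or adjacent in $G$, and $F$ joins them by a path whose edges have weight at most $(1+\rho)|pq|$. Replace each zero-weight edge of this path by a path in $T$, and add paths in $T$ from $p$ to $\bar p$ and from $\bar q$ to $q$. By (a), all edges of $T$ have length at most $(1+\rho)r<(1+\rho)|pq|$. The resulting walk contains the path required by (b).

*Total length.* Let $x_j$ be the length of the $j$-th shortest edge of a Euclidean minimum spanning tree $T^*$. In the final tree $T$, the edges of length at most $(1+\rho)x_j$ connect the ends of each of the $j$ shortest edges of $T^*$. Those $j$ edges form a forest, so $T$ has at least $j$ edges of length at most $(1+\rho)x_j$. Thus the $j$-th shortest edge of $T$ has length at most $(1+\rho)x_j$. Summing over $j$ gives the second guarantee. ∎

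### Proof of Corollary 4

We use the definition in [GWZ]. We are given a point set $P$, a radius $\varepsilon$, and a constant integer $\mu$ (their *minPts*). A point of $P$ is *core* if at least $\mu$ points of $P$ lie within distance $\varepsilon$ of it.

Choose any graph on the core points that contains all pairs at distance at most $\varepsilon$ and no pair at distance more than $(1+\rho)\varepsilon$. Each of its components, together with the non-core points within distance $\varepsilon$ of that component, is a *cluster*. The task is to tell each point which clusters contain it. The case $\varepsilon=0$ is trivial, so let $\varepsilon>0$.

*Core points.* Use boxes of diameter $\varepsilon$. Call a box *sparse* if it has fewer than $\mu$ points. All points in the other boxes are core.

Apply Lemma 7 with boxes as keys. Each machine submits its points in each box, truncated to $\mu$ points. For each of its points $q$, it also requests the $O(1)$ boxes within distance $\varepsilon$ of $q$. The reply says whether the box is sparse and, if so, lists its points.

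Now the machine of $q$ knows the set $N(q)$ of points that lie in sparse boxes and within distance $\varepsilon$ of $q$. This set has size $O(1)$. For each $p$ in a sparse box, a sum with key $p$ counts the points $q$ with $p\in N(q)$. This count decides whether $p$ is core.

*Components.* Now use boxes of diameter $\rho\varepsilon/2$. Create one vertex for each box containing a core point, held with the smallest such point (Lemma 7). Join two boxes if the distance between them is at most $\varepsilon$. This is an implicit $(d,O(1))$-grid graph. Label its components by Theorem 1, and let each core point look up the label of its box.

These labels give the components of the graph that joins two core points when their boxes are equal or adjacent. That graph contains every pair at distance at most $\varepsilon$. Its edges have length at most $\varepsilon+2\cdot\rho\varepsilon/2=(1+\rho)\varepsilon$. So it is a valid choice.

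*Non-core points.* A non-core point $p$ lies in a sparse box, so its clusters are given by the labels of the core points $q$ with $p\in N(q)$. These points occupy $O(1)$ boxes of diameter $\rho\varepsilon/2$, so they carry $O(1)$ distinct labels. Each machine submits its distinct pairs $(p,\text{label})$, and Lemma 7 delivers the set of labels to the machine of $p$. ∎
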